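\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pa}[thm]{}
\newenvironment{assumption}{\begin{quote}\itshape}{\end{quote}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
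\newcommand{\eps}{\varepsilon}

\title{Galois Automorphisms and $2$-Blocks of Maximal Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20C20, 20C33}
\keywords{Alperin--McKay--Navarro conjecture, principal $2$-block, odd-degree characters}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $P$ a Sylow $2$-subgroup of $G$. Navarro's Galois refinement of the Alperin--McKay conjecture predicts that the $2$-adic Galois automorphisms permute the height zero characters of a $2$-block and those of its Brauer correspondent in the same way. We prove this for every block of $G$ with defect group $P$, using a bijection that also commutes with the automorphisms of $G$ stabilising $P$. The theorem of Schaeffer Fry--Taylor on principal $2$-blocks is a special case. The proof builds on the inductive McKay--Navarro condition for the prime $2$, whose verification was completed by Ruhstorfer--Schaeffer Fry.
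\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
Let $G$ be a finite group and let $\Irr_{2'}(G)$ be the set of its irreducible characters of odd degree. These are the height zero characters of the $2$-blocks of maximal defect. Write $\kk=\overline{\mathbb Q}$, fix a maximal ideal $\mathfrak m$ of the ring of algebraic integers with $2\in\mathfrak m$, and let $\cH\leqslant\Gal(\kk/\mathbb Q)$ be the stabiliser of $\mathfrak m$. On a cyclotomic field, $\cH$ induces exactly those automorphisms which, for some $e\geqslant0$, raise every root of unity of odd order to the power $2^e$. The following is the equivariant form, for the prime $2$, of \cite[Conjecture B]{Nav04}. It is known as the Alperin--McKay--Navarro conjecture.
\end{pa}

\begin{conj}[Navarro]\label{conj:AMN}
Let $B$ be a $2$-block of $G$, let $b$ be its Brauer correspondent, and let $\cH_B$ be its stabiliser in $\cH$. There is an $\cH_B$-equivariant bijection between the height zero characters of $B$ and those of $b$.
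\end{conj}

\begin{pa}\label{pa:SFT}
Let $P\in\Syl_2(G)$, let $B_0(G)$ be the principal $2$-block, and let $\sigma_0\in\cH$ act trivially on roots of unity of $2$-power order and by squaring on those of odd order. Navarro--Tiep--Vallejo \cite{NTV19} singled out the following consequence of Conjecture~\ref{conj:AMN}: the group $N_G(P)$ has a normal $2$-complement if and only if $\sigma_0$ acts trivially on $\Irr_{2'}(B_0(G))$. This was proved by Schaeffer Fry--Taylor \cite{SFT18}, following a reduction due to Navarro--Vallejo.
\end{pa}

\begin{pa}
Two weaker forms of Conjecture~\ref{conj:AMN} have since been settled. The form without blocks is a theorem of Ruhstorfer--Schaeffer Fry \cite{RSF25}, based on the reduction of Navarro--Sp\"ath--Vallejo \cite{NSV20}. The form without Galois automorphisms is due to Brough--Ruhstorfer \cite{BR22} for blocks of maximal defect and to Ruhstorfer \cite{Ruh25} in general. The conjecture itself is known for some classes of groups, including solvable groups \cite{Tur13} and alternating groups \cite{BN21}, and a recent preprint of Chen \cite{Che26} reduces it to a condition on quasisimple groups. To our knowledge it has remained open even for principal blocks, see \cite{KMRS26,Che26}. We prove it for all blocks of maximal defect. Below, $\Aut(G)_P$ is the stabiliser of $P$ in $\Aut(G)$.
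\end{pa}

\begin{thm}\label{thm:main}
For any finite group $G$ and any $P\in\Syl_2(G)$ there is an $\Aut(G)_P\times\cH$-equivariant bijection
\[
\Omega:\Irr_{2'}(G)\to\Irr_{2'}(N_G(P))
\]
such that the block of $\Omega(\chi)$ is the Brauer correspondent of the block of $\chi$, for every $\chi$. In particular, Conjecture~\ref{conj:AMN} holds for every $2$-block of maximal defect.
\end{thm}

\begin{cor}\label{cor:principal}
Let $N=N_G(P)$ and $\overline N=N/[P,P]O_{2'}(N)$. Then $\Irr_{2'}(B_0(G))$ and $\Irr(\overline N)$ are isomorphic $\cH$-sets. In particular, each $\sigma\in\cH$ has the same number of fixed points on both.
\end{cor}

\begin{pa}
The corollary follows because $\Irr(B_0(N))=\Irr(N/O_{2'}(N))$ by \cite[10.20]{Nav98}, while $\Irr_{2'}(N)=\Irr(N/[P,P])$. It contains the statement in \ref{pa:SFT}. Indeed, if $N$ has a normal $2$-complement then $\overline N$ is a $2$-group, so $\sigma_0$ fixes its characters. Otherwise $\overline N$ has a nontrivial quotient of odd order, hence a nontrivial linear character of odd order, and $\sigma_0$ moves this character. Blocks of smaller defect are not treated in this paper.
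\end{pa}

\begin{pa}\label{pa:method}
Our main input is the inductive McKay--Navarro condition for the prime $2$, see Theorem~\ref{thm:RSF}, so the proof depends on the classification of finite simple groups. That condition says nothing about blocks, and the main point of this paper is that the data it provides can be corrected so as to respect them. The correction changes the bijection only for the simple groups in the following list, which we call $\cL$:
\[
\mathrm{PSL}_n^\eps(q)\ \text{with $n$ not a power of $2$},\qquad \mathsf E_6^\eps(q),\qquad\text{where $q$ is odd and $\eps=\pm1$.}
\]
As usual $\eps=-1$ denotes the twisted group. For these groups we obtain a block-preserving bijection by cancelling a common factor from two isomorphic permutation representations.

The reduction in \cite{Che26} assumes a condition on all blocks, so we prove directly the reduction that we need. Its overall plan is that of \cite{IMN07,NS14,NSV20}, which is also followed in \cite{Che26}. The statement carried through the induction combines the order relation on $\cH$-triples from \cite{NSV20} with the trace criterion for blocks from \cite[Theorem 4.4]{NS14}.
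\end{pa}

\begin{pa}
Section~\ref{sec:blocks} collects facts on blocks and Sylow $2$-subgroups. In Section~\ref{sec:match} we formulate the statement to be proved by induction, and in Section~\ref{sec:red} we reduce it to quasisimple groups. After some preparation in Section~\ref{sec:quasi}, we treat the groups outside $\cL$ in Section~\ref{sec:generic} and those in $\cL$ in Section~\ref{sec:AE}.
\end{pa}

\section{Blocks and Sylow $2$-Subgroups}\label{sec:blocks}

\begin{assumption}
All blocks are $2$-blocks and $\equiv$ denotes congruence modulo $\mathfrak m$. Stabilisers are indicated by subscripts. We write $c_g$ for the automorphism $x\mapsto gxg^{-1}$ and $c(H)=\{c_h\mid h\in H\}$.
\end{assumption}

\begin{pa}
Recall that roots of unity of $2$-power order are congruent to $1$ and that distinct roots of unity of odd order are incongruent. The following standard lemma describes the Brauer correspondence in terms of character values.
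\end{pa}

\begin{lem}\label{lem:block}
Let $P\in\Syl_2(G)$, $N=N_G(P)$, $\chi\in\Irr_{2'}(G)$ and $\psi\in\Irr_{2'}(N)$. The blocks of $\chi$ and $\psi$ are Brauer correspondents if and only if $\chi(x)\equiv\psi(x)$ for all $x\in C_G(P)$. Given $\chi$, such a character $\psi$ exists.
\end{lem}

\begin{proof}
Choose $\psi_1$ of odd degree in the Brauer correspondent of the block of $\chi$. For $x\in C_G(P)$, Burnside's fusion lemma gives $x^G\cap C_G(P)=x^N$. By \cite[4.14]{Nav98} we get $|x^G|\chi(x)/\chi(1)\equiv|x^N|\psi_1(x)/\psi_1(1)$. The class lengths and degrees are odd, so $\chi(x)\equiv\psi_1(x)$. The central character of a block of $N$ vanishes on the class sums outside $C_G(P)$ by \cite[4.7]{Nav98}. Hence $\psi$ and $\psi_1$ lie in the same block exactly when they are congruent on $C_G(P)$.
\end{proof}

\begin{pa}
For $S\in\cL$ we define an integer $d\geqslant1$. If $S=\mathsf E_6^\eps(q)$ then $d=1$. If $S=\mathrm{PSL}_n^\eps(q)$ and $n=2^{a_1}+\cdots+2^{a_r}$ is the binary expansion of $n$ then $d=r-1$. We need the following part of the results of \cite{KM03} and \cite[\S1, Corollary]{Kon05}.
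\end{pa}

\begin{thm}[Kondrat'ev, Mazurov]\label{thm:Kon}
Let $S$ be a nonabelian finite simple group with universal covering group $X$ and let $P\in\Syl_2(S)$. If $S\notin\cL$ then $C_S(P)$ is a $2$-group. If $S\in\cL$ then $N_S(P)=P\times C$, where $|C|$ is the odd part of $(q-\eps)^d/|Z(X)|$.
\end{thm}

\section{Generalities on Matchings}\label{sec:match}

\begin{pa}
The group $\Aut(G)\times\cH$ acts on the ring $\kk G$ by $(\alpha,\sigma)(\sum z_gg)=\sum\sigma(z_g)\alpha(g)$. It permutes the primitive central idempotents $e_\chi$, and the rule $a(e_\chi)=e_{a\chi}$ gives its usual action on $\Irr(G)$. We extend characters linearly to $\kk G$, so that $\chi$ is the trace on the matrix algebra $\kk Ge_\chi$.

A \emph{datum} $(G,H,P,A)$ consists of finite groups $P\leqslant H\leqslant G$ with $P\in\Syl_2(G)$, together with a subgroup $A\leqslant\Aut(G)\times\cH$ which stabilises $H$ and $P$ and contains $c(N_H(P))$. We put $A^\circ=A\cap\Aut(G)$. For $\chi\in\Irr(G)$, a unit $u$ of $\kk Ge_\chi$ \emph{induces} an automorphism $\alpha$ fixing $\chi$ if $uxu^{-1}=\alpha(x)$ for all $x\in\kk Ge_\chi$. By the Skolem--Noether theorem
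\[
E(\chi)=\{(\alpha,u)\mid\alpha\in A^\circ_\chi,\ u\in(\kk Ge_\chi)^\times\text{ induces }\alpha\}
\]
is a central extension of the finite group $A^\circ_\chi$ by $\kk^\times$. Each $a\in A$ gives an isomorphism $E(\chi)\to E(a\chi)$ by $a\cdot(\alpha,u)=(a\alpha a^{-1},a(u))$. For $\psi\in\Irr(H)$ we define the extension $E(\psi)$ of $A^\circ_\psi$ in the same way.
\end{pa}

\begin{defn}
Let $(G,H,P,A)$ be a datum and let $\mathcal X\subseteq\Irr_{2'}(G)$ and $\mathcal Y\subseteq\Irr_{2'}(H)$ be $A$-stable. A \emph{matching} between $\mathcal X$ and $\mathcal Y$ consists of an $A$-equivariant bijection $\Omega:\mathcal X\to\mathcal Y$ and, for each $\chi\in\mathcal X$ and $\psi=\Omega(\chi)$, an isomorphism $\Phi_\chi:E(\chi)\to E(\psi)$ which is the identity on $\kk^\times$ and on $A^\circ_\chi$, such that:
\begin{enumerate}[label=(M\arabic*)]
\item $\Phi_{a\chi}(a\cdot x)=a\cdot\Phi_\chi(x)$ for all $a\in A$ and $x\in E(\chi)$,
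\item $\Phi_\chi(c_h,he_\chi)=(c_h,he_\psi)$ for all $h\in N_H(P)$,
\item if $(\alpha,u)$ has finite order, $\alpha$ centralises $P$ and $\Phi_\chi(\alpha,u)=(\alpha,v)$, then $\chi(u)\equiv\psi(v)$.
\end{enumerate}
Omitting (M3) gives the notion of a \emph{weak matching}. When $\mathcal X$ and $\mathcal Y$ are not mentioned they are $\Irr_{2'}(G)$ and $\Irr_{2'}(H)$. We call $G$ \emph{good} if $(G,N_G(P),P,\Aut(G)_P\times\cH)$ admits a matching.
\end{defn}

\begin{pa}\label{pa:remarks}
By (M2), (M3) and Lemma~\ref{lem:block}, Theorem~\ref{thm:main} holds for every good group. We will show that all finite groups are good, making frequent use of the following observations.
\begin{enumerate}
\item An element $\alpha\in A^\circ_\chi$ acts on $E(\chi)$ as conjugation by any of its lifts, so (M1) is automatic for it. Also, it is enough to construct $\Phi_\chi$ for one $\chi$ in each $A$-orbit, with (M1) required only for $a\in A_\chi$. Then (M1) defines the other isomorphisms, and they inherit (M2) and (M3).
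\item If $u$ has finite order and $u'$ is its $2'$-part then $\chi(u)\equiv\chi(u')$. So it is enough to check (M3) on elements of odd order.
\item By (M2), $\chi$ and $\Omega(\chi)$ lie over the same character of $Z(G)\cap H$.
\item A matching may be restricted to a smaller group $A$. If a group $A'$ acts on $\kk G$ through a homomorphism $A'\to A$, we may pull back the extensions $E(\chi)$ and the maps $\Phi_\chi$. We do so without changing notation.
\item Matchings can be composed. Thus if $N_G(P)\leqslant H$, the group $H$ is good, and $(G,H,P,A)$ admits a (weak) matching, then so does $(G,N_G(P),P,A)$.
\end{enumerate}
\end{pa}

\begin{lem}\label{lem:clifford}
Let $(G,H,P,A)$ be a datum with $N=N_G(P)\leqslant H$ and let $L\lhd G$ and $M\lhd H$ be $A$-stable. Let $\Theta$ and $\Theta'$ be the sets of $P$-invariant members of $\Irr_{2'}(L)$ and $\Irr_{2'}(M)$. Assume $\theta\mapsto\theta'$ is an $A$-equivariant bijection $\Theta\to\Theta'$ with $H_{\theta'}=H\cap G_\theta$. If for every $\theta\in\Theta$ there is a matching between $\Irr_{2'}(G_\theta\mid\theta)$ and $\Irr_{2'}(H_{\theta'}\mid\theta')$, with respect to $P$ and the action of $A_\theta$, then $(G,H,P,A)$ admits a matching.
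\end{lem}

\begin{proof}
Choosing the given matchings for representatives of the $A$-orbits on $\Theta$ and transporting them, we may assume that they are permuted by $A$. Denote them by $\xi\mapsto\xi'$ and $\Phi_\xi$. If $\chi\in\Irr_{2'}(G)$ then $\Res^G_L(\chi)$ has an odd number of distinct irreducible constituents. So some of them lie in $\Theta$, and by Sylow's theorem these form one $N$-orbit. By the Clifford correspondence, induction identifies $\Irr_{2'}(G)$ with the set of $N$-orbits of pairs $(\theta,\xi)$, where $\theta\in\Theta$ and $\xi\in\Irr_{2'}(G_\theta\mid\theta)$. The same applies to $H$. Hence
\[
\Omega:\chi=\Ind_{G_\theta}^G(\xi)\longmapsto\psi=\Ind_{H_{\theta'}}^H(\xi')
\]
is a well-defined $A$-equivariant bijection.

Fix $\chi$ and $(\theta,\xi)$. Let $E(\chi)_\theta$ consist of those $(\alpha,u)\in E(\chi)$ for which $\alpha$ fixes $\theta$. We have $e_\chi e_\theta=e_\xi$ and $e_\xi\kk Ge_\xi=\kk G_\theta e_\xi$, so $(\alpha,u)\mapsto(\alpha,ue_\theta)$ identifies $E(\chi)_\theta$ with $E(\xi)$. Similarly $E(\psi)_{\theta'}\cong E(\xi')$. For $n\in N$ put $\iota_\chi(n)=(c_n,ne_\chi)$, and define $\iota_\psi$ likewise. Then $E(\chi)=\iota_\chi(N)E(\chi)_\theta$, and we set
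\[
\Phi_\chi^\theta(\iota_\chi(n)x)=\iota_\psi(n)\Phi_\xi(x)\qquad(n\in N,\ x\in E(\chi)_\theta).
\]
This is well defined because $\iota_\chi(n)\in E(\chi)_\theta$ only if $n\in N_\theta$, in which case (M2) for $\Phi_\xi$ applies. It is an isomorphism of extensions because, on either side, an element lying over $\alpha$ conjugates $\iota(n)$ to $\iota(\alpha(n))$. By construction $\Phi_{a\chi}^{a\theta}(a\cdot x)=a\cdot\Phi_\chi^\theta(x)$ for $a\in A$. Taking $a\in c(N)$ and using \ref{pa:remarks}(a), we see that $\Phi_\chi:=\Phi^\theta_\chi$ is independent of $\theta$. Thus (M1) and (M2) hold.

Let $(\alpha,u)$ and $v$ be as in (M3). The unit $u$ permutes the homogeneous components for $L$ of a module affording $\chi$. So $\chi(u)=\sum\chi(ue_\theta)$, where $\theta$ runs over all $\alpha$-invariant constituents of $\Res^G_L(\chi)$. The terms are algebraic integers. As $P$ commutes with $u$, it permutes the index set and the terms are constant on its orbits. Therefore
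\[
\chi(u)\equiv\sum_{(\theta,\xi)}\xi(ue_\theta),
\]
the sum being over the $\alpha$-invariant pairs with $\theta\in\Theta$ and $\Ind_{G_\theta}^G(\xi)=\chi$. In the same way $\psi(v)\equiv\sum\xi'(ve_{\theta'})$, over the same pairs. Corresponding terms are congruent by (M3) for $\Phi_\xi$.
\end{proof}

\begin{pa}\label{pa:tensor}
Let $L\lhd G$ be $A$-stable and let $\theta\in\Irr_{2'}(L)$ be invariant under $G$ and $A$. We recall the structure of $\kk Ge_\theta$. If $C$ is the centraliser of the matrix algebra $\kk Le_\theta$ in $\kk Ge_\theta$, then $\kk Ge_\theta=\kk Le_\theta\otimes C$. The algebra $C$ is $A$-stable and graded by $G/L$. Its component of degree $gL$ is spanned by $u^{-1}g$, where $u\in\kk Le_\theta$ is any unit inducing $c_g$.

The characters $\chi\in\Irr(G\mid\theta)$ correspond to the simple factors $Ce_\chi$ of $C$, and $Ce_\chi$ is a matrix algebra of degree $\chi(1)/\theta(1)$. Every element of $E(\chi)$ has the form $(\alpha,uz)$, where the units $u\in\kk Le_\theta$ and $z\in Ce_\chi$ induce $\alpha$ on these two algebras. The pair $(u,z)$ is unique up to moving a scalar from one factor to the other, and $\chi(uz)=\theta(u)\tr(z)$. If $uz$ has finite order then $u$ and $z$ can be chosen of finite order.
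\end{pa}

\begin{prop}\label{prop:up}
Let $(G,H,P,A)$ be a datum with $N_G(P)\leqslant H$. Let $L\lhd G$ be $A$-stable, put $M=L\cap H$ and $Q=L\cap P$, and assume $G=LH$ and $Q\lhd H$. Let $(L,M,Q,B)$ be a datum such that $B$ contains the images of $A$ and $c(H)$. Assume it has a matching between subsets of $\Irr_{2'}(L)$ and $\Irr_{2'}(M)$ that contain all the $P$-invariant members. Then $(G,H,P,A)$ admits a matching.
\end{prop}

\begin{proof}
The given bijection $\theta\mapsto\theta'$ commutes with $H$ and $A$. By Lemma~\ref{lem:clifford} we may therefore assume that $\theta$ is invariant under $G$ and $A$, and need only match $\Irr_{2'}(G\mid\theta)$ with $\Irr_{2'}(H\mid\theta')$. Write $\kk Ge_\theta=\kk Le_\theta\otimes C$ and $\kk He_{\theta'}=\kk Me_{\theta'}\otimes C'$ as in \ref{pa:tensor}. Both $C$ and $C'$ are graded by $G/L\cong H/M$. Define a linear bijection $j:C\to C'$ by
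\[
j(u^{-1}h)=v^{-1}h\qquad\text{whenever $h\in H$ and $\Phi_\theta(c_h,u)=(c_h,v)$.}
\]
It is well defined by (M2), since $M=N_M(Q)$. It is multiplicative because $(u_1^{-1}h_1)(u_2^{-1}h_2)=(u_1u_2)^{-1}h_1h_2$, and it commutes with $A$ by (M1). So $j(e_\chi)=e_{\Omega(\chi)}$ defines an $A$-equivariant bijection preserving the parity of degrees. Put $\Phi_\chi(\alpha,uz)=(\alpha,vj(z))$, where $\Phi_\theta(\alpha,u)=(\alpha,v)$. These are isomorphisms of extensions satisfying (M1). Writing $he_\chi=u\cdot u^{-1}he_\chi$ gives (M2). Finally, an automorphism centralising $P$ centralises $Q$, and $\tr(z)=\tr(j(z))$, so (M3) follows from (M3) for $\Phi_\theta$.
\end{proof}

\begin{prop}\label{prop:down}
Let $L$ be a characteristic subgroup of $G$, let $P\in\Syl_2(G)$ and put $H=LN_G(P)$. If every finite group $\widehat G$ with $|\widehat G:Z(\widehat G)|\leqslant|G:L|$ is good, then $(G,H,P,\Aut(G)_P\times\cH)$ admits a matching.
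\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:clifford} with $M=L$ and $\theta'=\theta$, noting that $H_\theta=LN_{G_\theta}(P)$. So we may assume that we are in the situation of \ref{pa:tensor}, for some group $A$, and must match $\Irr_{2'}(G\mid\theta)$ with $\Irr_{2'}(H\mid\theta)$.

Let $\widehat G$ be the group of homogeneous elements of $C$ that have determinant $1$ in the regular representation of $C$. It is an $A$-stable central extension of $G/L$ by a finite group $Z$ of scalars. Let $\widehat P$ be the unique Sylow $2$-subgroup of the preimage of $PL/L$. Then $\widehat N=N_{\widehat G}(\widehat P)$ is the preimage of $H/L$. Let $\lambda:Z\to\kk^\times$ be the inclusion. The natural map $\kk\widehat G\to C$ identifies $\kk\widehat Ge_\lambda$ with $C$, and then
\[
\kk Ge_\theta=\kk Le_\theta\otimes\kk\widehat Ge_\lambda,\qquad\kk He_\theta=\kk Le_\theta\otimes\kk\widehat Ne_\lambda.
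\]
These identifications commute with $A$ if $a=(\alpha,\sigma)$ acts on $\kk\widehat G$ as $(a|_{\widehat G},\sigma)\in\Aut(\widehat G)_{\widehat P}\times\cH$.

By hypothesis $\widehat G$ is good, and by \ref{pa:remarks}(c) its matching preserves the property of lying over $\lambda$. This yields an $A$-equivariant bijection $\Irr_{2'}(G\mid\theta)\to\Irr_{2'}(H\mid\theta)$. Put $\Phi_\chi(\alpha,uz)=(\alpha,uz')$, where the matching for $\widehat G$ sends $(\alpha,z)$ to $(\alpha,z')$. Then (M1) is clear. If $h\in N_G(P)$ then $he_\theta=u\hat h$ with $u\in\kk Le_\theta$ and $\hat h\in\widehat N$, and $c_h$ acts on $\widehat G$ as $c_{\hat h}$. This gives (M2).

For (M3) it suffices to show that if $\alpha\in A^\circ$ centralises $P$ then it centralises $\widehat P$. Write $\hat x\in\widehat P$ as $u^{-1}x$, where $x\in P$ and $u\in\kk Le_\theta$ induces $c_x$. Then $\alpha(u)$ also induces $c_x$, so $\alpha(u)=\zeta u$ for a scalar $\zeta$. As $\alpha$ is an inner automorphism of $\kk Le_\theta$, taking determinants gives $\zeta^{\theta(1)}=1$. But $\zeta^{-1}=\alpha(\hat x)\hat x^{-1}\in\widehat P$ has $2$-power order, so $\zeta=1$.
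\end{proof}

\section{Passing From Finite Groups to Quasisimple Groups}\label{sec:red}

\begin{pa}
We now construct the two matchings to which Proposition~\ref{prop:up} will be applied. The first is a version of Isaacs' theory of fully ramified sections of odd order \cite{Isa73}. It uses the classical decomposition of a Weil representation into two pieces whose dimensions differ by one.
\end{pa}

\begin{lem}\label{lem:odd}
Let $P\in\Syl_2(G)$, let $R$ be a characteristic subgroup of $G$ of odd order, and put $Z=R\cap Z(G)$. Assume $R/Z$ is abelian and $C_R(P)=Z$. Let $B$ be the image of $\Aut(G)_P\times\cH$ in $\Aut(R)\times\cH$. Then the datum $(R,Z,1,B)$ has a matching between the set of $P$-invariant members of $\Irr(R)$ and $\Irr(Z)$.
\end{lem}

\begin{proof}
By the Glauberman correspondence \cite[13.1]{Isa76}, each $\lambda\in\Irr(Z)$ lies under a unique $P$-invariant $\theta\in\Irr(R)$. We take $\Omega(\theta)=\lambda$.

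Baer's addition $x+y=xy[y,x]^{1/2}$ makes $R$ an abelian group, and we have $xy=x+y+\frac12[x,y]$. By coprime action $(R,+)=Z\oplus W$, where $W$ is the additive commutator of $R$ with $P$. The additive map $\tau$ which is $1$ on $Z$ and $-1$ on $W$ satisfies $[\tau(x),\tau(y)]=[x,y]$, so it is an automorphism of $R$. It commutes with $B$ because $B$ stabilises $Z$ and $W$. In particular $\tau$ commutes with $P$, so it fixes $\theta$ by uniqueness.

Let $Z(\theta)\geqslant Z$ be the centre of $\theta$ and put $V=R/Z(\theta)$. By \cite[2.31]{Isa76}, the elements $xe_\theta$, with $x$ in a transversal for $Z(\theta)$, form a basis of $\kk Re_\theta$. Suppose a unit $w$ induces an automorphism of $R$ that has no nontrivial fixed point on $V$. Computing the trace of conjugation by $w$ in this basis gives
\begin{equation}\label{eq:weil}
\theta(w)\theta(w^{-1})=1.
\end{equation}
This applies to $\tau$, which inverts $V$. So there is a unit $t_\theta$ inducing $\tau$ with $t_\theta^2=e_\theta$ and $\theta(t_\theta)=1$. It is unique, hence $b(t_\theta)=t_{b\theta}$ for all $b\in B$. In particular $u$ commutes with $t_\theta$ whenever $(\alpha,u)\in E(\theta)$.

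Let $U_+$ and $U_-$ be the eigenspaces of $t_\theta$ for $1$ and $-1$ in a module affording $\theta$. As $\dim U_+-\dim U_-=1$, the homomorphism
\[
\omega:E(\theta)\to\kk^\times,\qquad\omega(\alpha,u)=\det(u|_{U_+})\det(u|_{U_-})^{-1},
\]
is the identity on $\kk^\times$. Put $\Phi_\theta(\alpha,u)=(\alpha,\omega(\alpha,u)e_\lambda)$. Then (M1) holds because $b(t_\theta)=t_{b\theta}$, and (M2) holds because $Z$ acts by scalars.

Let $(\alpha,u)$ have odd order. For each $i$ the automorphism $\tau$ is a power of $\alpha^i\tau$, so \eqref{eq:weil} gives $|\theta(u^it_\theta)|=1$. Now $\zeta:u^i\mapsto\theta(u^it_\theta)$ is the virtual character of $\langle u\rangle$ afforded by $U_+-U_-$. It has norm $1$ and degree $1$, so it is a linear character and $U_+\cong U_-\oplus\zeta$. Hence $\omega(\alpha,u)=\zeta(u)\equiv\theta(u)$, which is (M3).
\end{proof}

\begin{lem}\label{lem:product}
Let $S$ be a nonabelian finite simple group whose universal covering group $X$ is good. Then every perfect central extension of $S^m$ is good.
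\end{lem}

\begin{proof}
Let $Q\in\Syl_2(X)$, $N=N_X(Q)$ and $\Gamma=\Aut(X)_Q$. We first treat $X^m$, for which $A=(\Gamma\wr\mathfrak S_m)\times\cH$. Applying the given bijection in each factor yields an $A$-equivariant bijection $\chi=\chi_1\otimes\cdots\otimes\chi_m\mapsto\psi=\psi_1\otimes\cdots\otimes\psi_m$. By \ref{pa:remarks}(a) we may assume that any two $\Gamma$-conjugate factors of $\chi$ are equal. Then $A_\chi^\circ=(\prod_i\Gamma_{\chi_i})\rtimes\mathfrak Y$, where $\mathfrak Y$ is the stabiliser of $\chi$ in $\mathfrak S_m$.

For $\pi\in\mathfrak Y$ let $t_\pi\in\kk X^me_\chi$ be the operator permuting the tensor factors of a module affording $\chi$. It is the unique unit inducing $\pi$ whose trace is $\prod_i\chi_i(1)$, with $i$ running over representatives of the orbits of $\pi$. Define $t'_\pi$ similarly for $\psi$. If $\Phi_{\chi_i}(\alpha_i,u_i)=(\alpha_i,v_i)$ and $\alpha=(\alpha_1,\dots,\alpha_m)\pi$, put
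\[
\Phi_\chi\bigl(\alpha,(u_1\otimes\cdots\otimes u_m)t_\pi\bigr)=\bigl(\alpha,(v_1\otimes\cdots\otimes v_m)t'_\pi\bigr).
\]
This is an isomorphism of extensions satisfying (M2). If $\alpha$ centralises $Q^m$ then $\pi=1$, so (M3) follows factor by factor.

Let $a=((\beta_1,\dots,\beta_m)\rho,\sigma)\in A_\chi$. Our assumption on $\chi$ forces $\rho$ to permute the orbits of $\mathfrak Y$. After multiplying $a$ by an element of $\prod_i\Gamma_{\chi_i}$, we may assume that $i\mapsto\beta_i$ is constant on these orbits. Then $a\pi a^{-1}=\rho\pi\rho^{-1}$ for $\pi\in\mathfrak Y$, and comparing traces gives $a(t_\pi)=t_{\rho\pi\rho^{-1}}$ and $a(t'_\pi)=t'_{\rho\pi\rho^{-1}}$. Together with (M1) for $X$ this proves (M1). So $X^m$ is good.

A general perfect central extension is $X^m/Z_0$ with $Z_0$ central, and its automorphisms lift uniquely to $X^m$. By \ref{pa:remarks}(c), the matching for $X^m$ gives a weak matching for $X^m/Z_0$. Suppose an automorphism of odd order centralises $Q^mZ_0/Z_0$. As $X^m$ is perfect, a transfer argument gives $Z_0\cap Q^m\leqslant[Q^m,Q^m]$. The lifted automorphism therefore acts trivially on the Frattini quotient of $Q^m$, hence on $Q^m$. So (M3) is inherited as well, by \ref{pa:remarks}(b).
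\end{proof}

\begin{prop}\label{prop:reduction}
Let $G$ be a finite group. Assume that every finite group $H$ with $|H:Z(H)|<|G:Z(G)|$ is good, and that the universal covering group of every nonabelian composition factor of $G$ is good. Then $G$ is good.
\end{prop}

\begin{proof}
Let $P\in\Syl_2(G)$, $N=N_G(P)$ and $A=\Aut(G)_P\times\cH$. We may assume $N<G$. By \ref{pa:remarks}(e) it suffices to find a matching for some datum $(G,H,P,A)$ with $N\leqslant H<G$. Let $L$ be minimal among the characteristic subgroups of $G$ that properly contain $Z(G)$. If $LN<G$ then Proposition~\ref{prop:down} applies, so assume $G=LN$. The group $L/Z(G)$ is characteristically simple, and it is not a $2$-group because $L\not\leqslant N$.

Suppose $L/Z(G)$ is abelian of odd order. Then $L=RZ(G)$ with $R=O_{2'}(L)$, and $G=RN$. By the Frattini argument $\Aut(G)=c(L)\Aut(G)_P$, so $C_{L/Z(G)}(P)$ is stable under $\Aut(G)$. It is a proper subgroup of $L/Z(G)$, since otherwise $R\leqslant C_G(P)$ by coprime action. Hence it is trivial and $R\cap N=C_R(P)=R\cap Z(G)$. Now Lemma~\ref{lem:odd} and Proposition~\ref{prop:up}, applied to $R$, give a matching with $H=N$.

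Otherwise $L_1=[L,L]$ is a perfect central extension of $S^m$ for a nonabelian simple group $S$, so it is good by Lemma~\ref{lem:product}. Put $H=N_G(P\cap L_1)$. Then $N\leqslant H<G$ and $G=L_1H$, and Proposition~\ref{prop:up} applies to $L_1$.
\end{proof}

\section{Generalities on Quasisimple Groups}\label{sec:quasi}

\begin{assumption}
For the rest of the paper $S$ is a nonabelian finite simple group with universal covering group $X$. We let $Q\in\Syl_2(X)$, $N=N_X(Q)$, $\Gamma=\Aut(X)_Q$ and $A=\Gamma\times\cH$. Until the final proof we assume that every finite group $H$ with $|H:Z(H)|<|S|$ is good.
\end{assumption}

\begin{pa}
The inductive McKay--Navarro condition of \cite[Definitions 1.5 and 3.1]{NSV20} holds for every $S$ at the prime $2$. This is \cite[Theorem A]{RSF25}, combined with the earlier cases due to Ruhstorfer, Johansson and Ruhstorfer--Schaeffer Fry that are listed in the introduction of \cite{RSF25}. We state the part that we use, see \cite[\S1]{RSF25}.

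Let $\mathcal P$ be a projective representation of $X\rtimes\Gamma_\chi$ associated with $\chi\in\Irr(X)$ and let $a=(\beta,\sigma)\in A_\chi$. Then $y\mapsto\sigma(\mathcal P(\beta^{-1}y\beta))$ is again associated with $\chi$. It is therefore similar to $\mu_a\mathcal P$ for a unique function $\mu_a:\Gamma_\chi\to\kk^\times$ with $\mu_a(1)=1$. The same applies to characters of $\Gamma$-stable subgroups of $X$.
\end{pa}

\begin{thm}[Ruhstorfer--Schaeffer Fry]\label{thm:RSF}
There exist a $\Gamma$-stable subgroup $N\leqslant M<X$ and an $A$-equivariant bijection $\Irr_{2'}(X)\to\Irr_{2'}(M)$ with the following property. If $\chi\mapsto\psi$, then there are projective representations $\mathcal P$ of $X\rtimes\Gamma_\chi$ and $\mathcal P'$ of $M\rtimes\Gamma_\chi$ over $\mathbb Q^{\mathrm{ab}}$, associated with $\chi$ and $\psi$, such that:
\begin{enumerate}
\item their factor sets agree on $M\rtimes\Gamma_\chi$,
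\item they send each element of $C_{X\rtimes\Gamma_\chi}(X)$ to the same scalar,
\item they give the same function $\mu_a$ for each $a\in A_\chi$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:weak}
The datum $(X,N,Q,A)$ admits a weak matching.
\end{cor}

\begin{proof}
Use $\mathcal P|_X$ and $\mathcal P'|_M$ to identify $\kk Xe_\chi$ and $\kk Me_\psi$ with algebras of matrices, and put $\Phi_\chi(\alpha,z\mathcal P(\alpha))=(\alpha,z\mathcal P'(\alpha))$ for $z\in\kk^\times$. This is an isomorphism by (a). Applying (b) to the elements $h^{-1}c_h$ with $h\in N$ gives (M2).

Let $a=(\beta,\sigma)\in A_\chi$ and let $T$ be a matrix with $T\sigma(\mathcal P(\beta^{-1}y\beta))T^{-1}=\mu_a(y)\mathcal P(y)$ for all $y$. Taking $y\in X$ shows that $a$ acts on $\kk Xe_\chi$ by $w\mapsto T\sigma(w)T^{-1}$. Hence $a(\mathcal P(\alpha))=\mu_a(\beta\alpha\beta^{-1})\mathcal P(\beta\alpha\beta^{-1})$ for $\alpha\in\Gamma_\chi$. The same formula holds for $\mathcal P'$, so (c) gives (M1) for $a$. Thus $(X,M,Q,A)$ admits a weak matching, by \ref{pa:remarks}(a). As $|M:Z(M)|<|S|$ the group $M$ is good, and we conclude by \ref{pa:remarks}(e).
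\end{proof}

\begin{pa}
To arrange (M3) we need canonical lifts of the automorphisms of odd order that centralise $Q$. The next lemma is in the spirit of Dade's theory of block extensions \cite{Dad73}.
\end{pa}

\begin{lem}\label{lem:lift}
Assume $N=N_0\times K$ with $K$ abelian of odd order. Let $D\lhd\Gamma$ be a subgroup of odd order which centralises $N_0$ and stabilises $K$, and let $\chi\in\Irr_{2'}(X)$. Then each $\delta\in D_\chi$ has a unique lift $s_\chi(\delta)=(\delta,u)\in E(\chi)$ of odd order with $\chi(u)\equiv1$. The map $s_\chi$ is a homomorphism and $a\cdot s_\chi(\delta)=s_{a\chi}(a\delta a^{-1})$ for all $a\in A$.
\end{lem}

\begin{proof}
Note that $Q\leqslant N_0$. By Lemma~\ref{lem:block} there is a linear character $\kappa$ of $K$ congruent to $\chi$ on $K$. It is unique, hence $D_\chi$-invariant. Let $U\leqslant E(\chi)$ be any finite subgroup of odd order whose image lies in $D_\chi$. Then $\tilde\chi(x\cdot(\delta,u))=\chi(xu)$ defines an extension of $\chi$ to $X\rtimes U$. This group has Sylow $2$-subgroup $Q$, with normaliser $N_0\times KU$. By Lemma~\ref{lem:block} there is $\tilde\kappa\in\Irr(KU)$ congruent to $\tilde\chi$ on $KU$. Since $|K|$ is odd, the multiplicity of $\kappa$ in $\Res^{KU}_K(\tilde\kappa)$ is odd, so $\tilde\kappa$ lies over $\kappa$.

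If $U$ is cyclic then $\tilde\kappa$ extends the invariant character $\kappa$, so no value of $\tilde\chi$ on $KU$ lies in $\mathfrak m$. For general $U$, applying this to its cyclic subgroups shows that $\tilde\kappa$ has no zeros. By Burnside's theorem \cite[3.15]{Isa76}, $\tilde\kappa$ is linear.

Now take $U=\{(\delta,u)\in E(\chi)\mid\delta\in D_\chi,\ \det u=1\}$, which has odd order $\chi(1)|D_\chi|$. The map $x\mapsto\tilde\kappa(x)^{-1}x$ is a homomorphism $U\to E(\chi)$ whose values are lifts of the required kind. Two such lifts of $\delta$ differ by a root of unity of odd order congruent to $1$, so they coincide. The remaining statements follow from this uniqueness.
\end{proof}

\section{The Groups Outside $\cL$}\label{sec:generic}

\begin{prop}\label{prop:generic}
If $S\notin\cL$ then $X$ is good.
\end{prop}

\begin{proof}
Take a weak matching $(\Omega,\Phi)$ as in Corollary~\ref{cor:weak}. Let $\Delta$ be the set of elements of odd order in $\Gamma$ that centralise $Q$. If $\Delta=\{1\}$ then (M3) holds by \ref{pa:remarks}(b). This is the case when $\Out(S)$ is a $2$-group, by Theorem~\ref{thm:Kon}. It is also the case when $S$ is of Lie type in characteristic $2$, since then no nontrivial automorphism of $S$ of odd order centralises a Sylow $2$-subgroup, see \cite[3.1.4]{GLS98}.

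We may thus assume that $S$ is of Lie type in odd characteristic, that $S\not\cong{}^2\mathsf G_2(3)'$, and that $\Out(S)$ is not a $2$-group. Then the Schur multiplier of $S$ is not exceptional, and since $S\notin\cL$ the centre $Z(X)$ is a $2$-group. Thus $C_X(Q)=Z(Q)$ by Theorem~\ref{thm:Kon}. Let $D$ be the Hall $2'$-subgroup of the cyclic group of field automorphisms. By \cite[2.5.12]{GLS98} we have $\Out(S)\cong D\times O$, where $O$ is a $2$-group unless $S=\mathsf D_4(q)$. In that case $O$ is the direct product of $\mathfrak S_4$ and a $2$-group, and its elements of order $3$ act nontrivially on $Z(X)$.

If $X$ is defined over $\mathbb F_q$, then $C_X(D)$ is a group of the same type over a field $\mathbb F_{q_0}$, or is $\mathsf G_2(q_0)$ when $X={}^3\mathsf D_4(q)$, where $q$ is an odd power of $q_0$. The order formulas show that $|X:C_X(D)|$ is odd, so we may assume that $D$ centralises $Q$.

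We claim that $\Delta=D$. An element $\alpha\in\Delta$ centralises $Z(X)\leqslant Q$, so its image in $O$ is trivial. Hence $\alpha=c_x\delta$ with $\delta\in D$ and $x\in C_X(Q)=Z(Q)$. The $2$-element $c_x$ commutes with $\delta$, so $c_x=1$, proving the claim. It follows that $D\lhd\Gamma$, so $\Gamma=D\times\Gamma_1$, where $\Gamma_1$ is the preimage of $O$. As $c(N)\leqslant\Gamma_1$, the group $D$ acts trivially on $N/Z(X)$. It also centralises the $2$-group $Z(X)$, so it centralises $N$.

Now apply Lemma~\ref{lem:lift} with $K=1$. Let $\chi\in\Irr_{2'}(X)$ and $\psi=\Omega(\chi)$. Then $D$ fixes $\psi$, hence also $\chi$, and $E(\chi)=s_\chi(D)\times E_1$, where $E_1$ is the preimage of $(\Gamma_1)_\chi$. We keep $\Phi_\chi$ on $E_1$ and redefine it on the first factor by $s_\chi(\delta)\mapsto(\delta,e_\psi)$. Condition (M1) still holds by Lemma~\ref{lem:lift}, and (M2) is unaffected. Condition (M3) now holds by \ref{pa:remarks}(b), because $\Delta=D$ and $\psi(e_\psi)=\psi(1)\equiv1$.
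\end{proof}

\section{Types $\mathsf A_{n-1}$ and $\mathsf E_6$}\label{sec:AE}

\begin{assumption}
In this section $S\in\cL$ and $q=p^f$ with $p$ an odd prime.
\end{assumption}

\begin{pa}\label{pa:setup}
Let $\bG$ be simply connected of type $\mathsf A_{n-1}$ or $\mathsf E_6$ over $\overline{\mathbb F}_p$, with maximal torus $\bT$. Let $F_p$ be a split Frobenius endomorphism acting on $\bT$ by $t\mapsto t^p$, and let $\gamma$ be a Chevalley involution commuting with $F_p$ and inverting $\bT$. As $-1$ is not in the Weyl group, $\gamma$ is not inner. Put $F=F_p^f$ if $\eps=1$ and $F=\gamma F_p^f$ if $\eps=-1$. No group in $\cL$ has an exceptional multiplier, so we may take $X=\bG^F$. The group $\Aut(X)$ is generated by $F_p$, $\gamma$ and the inner-diagonal automorphisms. Moreover $\Out(S)$ is an extension of a cyclic normal subgroup of order $|Z(X)|$ by an abelian group of order $2f$, see \cite[2.5.1, 2.5.12]{GLS98}.

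Every Levi subgroup containing $\bT$, and each of its simple components, is stable under $F_p$ and $\gamma$. Let $\bL\geqslant\bT$ be a Levi subgroup with diagonal blocks of sizes $2^{a_1},\dots,2^{a_r}$ in type $\mathsf A_{n-1}$, and a Levi subgroup of type $\mathsf D_5$ in type $\mathsf E_6$. The index $|X:\bL^F|$ is odd. Indeed, in the first case its $p'$-part is, up to sign, a Gaussian multinomial coefficient evaluated at $\eps q$, which has the parity of the odd number $n!/\prod_i(2^{a_i})!$. In the second case its $p'$-part is $(q^6+\eps q^3+1)(q^8+q^4+1)$.

Let $\bT^\star\leqslant\bL^\star\leqslant\bG^\star$ be the dual groups, again with Frobenius endomorphism $F$, and put $X^\star=\bG^{\star F}$. As $\bG^\star$ is adjoint, $Z(\bL^\star)$ is a torus. It has dimension $d$ and $F$ acts on it by $t\mapsto t^{\eps q}$. Hence
\[
Y=Z(\bL^\star)^F
\]
is abelian of order $(q-\eps)^d$. We write $Y=Y_{2'}\times Y_2$ for its decomposition into odd part and $2$-part.
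\end{pa}

\begin{lem}\label{lem:local}
We have $N=Q\times K$ with $K$ abelian of order $|Y_{2'}|$. Moreover $\Gamma$ has a normal $2$-complement $D$, and $D$ centralises $Q$.
\end{lem}

\begin{proof}
Let $m$ be the odd part of $f$. Then $F=F_0^m$, where $F_0$ is $F_p^{f/m}$ or $\gamma F_p^{f/m}$ according to $\eps$, and $F_0$ restricts to an automorphism $\delta$ of $X$ of order $m$. As $m$ is odd so is $|X:\bG^{F_0}|$, and $|\bG^{F_0}:\bL^{F_0}|$ is odd as in \ref{pa:setup}. So we may assume $Q\leqslant\bL^{F_0}$. By Theorem~\ref{thm:Kon} we have $N=Q\times K$ with $|K|=|Y_{2'}|$. The odd part of $(Z(\bL)^\circ)^F$ centralises $Q$ and has this order, so it equals $K$.

Let $K_{\mathrm{ad}}$ be the odd part of $(Z(\bL)/Z(\bG))^F$, viewed as a group of inner-diagonal automorphisms of $X$. It has order $|K|$ and contains $c(K)$. So $D=K_{\mathrm{ad}}\rtimes\langle\delta\rangle$ has order $m|K|$ and centralises $Q$. By the Frattini argument $\Gamma/c(N)\cong\Out(S)$, whence $|\Gamma|=2f|N|$ and $D$ is a Hall $2'$-subgroup of $\Gamma$. An automorphism of odd order of a cyclic $2$-group is trivial, so $\Out(S)$ has a normal $2$-complement. Its preimage in $\Gamma$ is $c(N)D=c(Q)\times D$, and therefore $D\lhd\Gamma$.
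\end{proof}

\begin{pa}
The description of $\Irr_{2'}(X)$ that we need is essentially known, see \cite{GKNT17} for the general linear and unitary groups and \cite[Lemma 4.13]{NT16} for $\mathsf E_6$. A related count for principal blocks appears in \cite[\S3]{BR22}. We derive the description in a form that keeps track of blocks and of the action of $A$.
\end{pa}

\begin{lem}\label{lem:dual}
The following hold.
\begin{enumerate}
\item For $y\in Y$, the centraliser $\bL_y^\star=C_{\bG^\star}(y)$ is a Levi subgroup containing $\bL^\star$. Distinct elements of $Y$ are not conjugate in $\bG^\star$.
\item A semisimple element of $X^\star$ that centralises a Sylow $2$-subgroup is $X^\star$-conjugate to an element of $Y$.
\item Let $\bL_y\geqslant\bL$ be the Levi subgroup of $\bG$ dual to $\bL_y^\star$. The number of unipotent characters of $\bL_y^F$ of odd degree does not depend on $y\in Y$. These characters are rational-valued and fixed by $F_p$ and $\gamma$.
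\end{enumerate}
\end{lem}

\begin{proof}
First consider type $\mathsf A_{n-1}$. Let $V=V_1\oplus\cdots\oplus V_r$ be the natural module for $\mathrm{GL}_n$, with $\dim V_i=2^{a_i}$. An element of $Y$ lifts to a matrix which is scalar on each $V_i$. By the uniqueness of binary expansions, two conjugate matrices of this shape are equal. In particular such a matrix is not conjugate to any other scalar multiple of itself. This gives (a).

By \cite{CF64}, a Sylow $2$-subgroup of $\mathrm{GL}^\eps_n(q)$ has the form $P_1\times\cdots\times P_r$, where $P_i$ is absolutely irreducible on $V_i$ and trivial on the other summands. If $s$ centralises its image in $X^\star$, then a lift of $s$ gives an isomorphism $V\cong V\otimes\nu$ for a linear character $\nu$ of this group. Comparing dimensions, the lift preserves each $V_i$ and $V_i\cong V_i\otimes\nu$. So $\nu$ is trivial on $P_j$ for all $j\neq i$. As $r\geqslant2$ we get $\nu=1$, and Schur's lemma gives $s\in Y$. This is (b).

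The block sizes $m_1,m_2,\dots$ of $\bL_y$ are sums of disjoint sets of the $2^{a_i}$. The degree of the unipotent character of $\mathrm{GL}^\eps_{m_j}(q)$ labelled by a partition is, up to sign, the value at $\eps q$ of an integer polynomial. The value of this polynomial at $1$ is the corresponding degree for $\mathfrak S_{m_j}$. So by \cite{Mac71} the number in (c) is $\prod_j|\Irr_{2'}(\mathfrak S_{m_j})|=2^{a_1+\cdots+a_r}$.

Now consider type $\mathsf E_6$. Here $Z(\bL^\star)$ is the image of a minuscule coweight, so $C_{\bG^\star}(y)^\circ=\bL^\star$ for $1\neq y\in Y$. As $W(\mathsf D_5)$ is self-normalising in $W(\mathsf E_6)$ we have $N_{\bG^\star}(\bL^\star)=\bL^\star$, and (a) follows.

For (b) we may assume that $s$ centralises a Sylow $2$-subgroup of $\bL^{\star F}$. This subgroup contains the involution of $Y$, so $s\in\bL^\star$. Write $s=zs_1$ with $z\in Z(\bL^\star)$ and $s_1\in[\bL^\star,\bL^\star]\cong\mathrm{Spin}_{10}$. Then $s_1$ centralises a Sylow $2$-subgroup $Q_1$ of $\mathrm{Spin}^\eps_{10}(q)$. By \cite{CF64}, $Q_1$ preserves a decomposition $V_8\perp V_2$ of the natural module, and it induces full Sylow $2$-subgroups of $\mathrm O_8^+(q)$ and $\mathrm O_2^\eps(q)$ on the summands, since each of these groups realises all values of the determinant and spinor norm. The action on $V_8$ is absolutely irreducible, so $s_1$ acts on $V_8$ as $\pm1$. On $V_2$ it acts as a rotation commuting with a reflection, hence also as $\pm1$. But the lifts of $\pm(1_{V_8}\oplus-1_{V_2})$ to $\mathrm{Spin}_{10}$ do not commute with an element inducing a reflection on $V_2$, as one sees in the Clifford algebra. So $s_1$ is central in $\mathrm{Spin}_{10}$ and $s\in Y$.

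Each of $\mathsf E_6^\eps(q)$ and $\mathsf D_5^\eps(q)$ has exactly eight unipotent characters of odd degree, by the degree formulas in \cite[\S13.8, \S13.9]{Car93}. This gives the first statement of (c).

Finally, in both cases the simple components of $\bL_y$ have type $\mathsf A$, $\mathsf D_5$ or $\mathsf E_6$. For these types all unipotent characters are invariant under automorphisms, see \cite[Theorem 2.5]{Mal08}. They are rational-valued except for two cuspidal characters of $\mathsf E_6^\eps(q)$, see \cite{Gec03}, and those two have even degree.
\end{proof}

\begin{lem}\label{lem:bijection}
There is an $A$-equivariant bijection $\Omega:\Irr_{2'}(X)\to\Irr_{2'}(N)$ such that the blocks of $\chi$ and $\Omega(\chi)$ are always Brauer correspondents.
\end{lem}

\begin{proof}
For $y\in Y$ let $\hat y$ be the corresponding linear character of $\bL_y^F$. By \cite[13.25, 13.30]{DM91}, the map
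\[
\eta\longmapsto\chi_{y,\eta}=\pm R_{\bL_y}^{\bG}(\hat y\eta)
\]
is a bijection from the unipotent characters of $\bL_y^F$ onto the Lusztig series $\mathcal E(X,[y])$. It multiplies degrees by the odd number $|X:\bL_y^F|_{p'}$. The degree of a character in any series $\mathcal E(X,[s])$ is divisible by $|X^\star:C_{X^\star}(s)|_{p'}$. So by Lemma~\ref{lem:dual} the characters $\chi_{y,\eta}$, with $y\in Y$ and $\eta(1)$ odd, are pairwise distinct and make up $\Irr_{2'}(X)$.

As $q>2$, Lusztig induction does not depend on a choice of parabolic subgroup \cite{BM11}. It commutes with $F_p$, $\gamma$, Galois automorphisms, and the diagonal automorphisms induced by elements of $\bT$. All of these fix $\eta$, by Lemma~\ref{lem:dual}(c) and the invariance of unipotent characters under diagonal automorphisms. Moreover $\hat y$ is determined by its restriction to $\bT^F$, and all of these act on $\Irr(\bT^F)$ by power maps. Hence for each $a\in A$ there is an integer $k$ coprime to $q-\eps$ such that
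\[
a\chi_{y,\eta}=\chi_{y^k,\eta}\qquad\text{for all $y\in Y$ and all $\eta$ of odd degree.}
\]
Note that $\bL_{y^k}=\bL_y$. By Lemma~\ref{lem:dual}(c) we may fix a set $J$ and, for each Levi subgroup occurring as some $\bL_y$, a labelling of its unipotent characters of odd degree by $J$. This identifies the $A$-set $\Irr_{2'}(X)$ with $Y_{2'}\times Y_2\times J$, where $A$ acts on $Y$ by power maps and trivially on $J$.

Let $\cB$ be the $A$-set of blocks of $X$ of maximal defect. As $N=Q\times K$, the Brauer correspondence identifies $\cB$ with $\Irr(K)$. So $|\cB|=|Y_{2'}|$ by Lemma~\ref{lem:local}. By the theorem of Brou\'e--Michel \cite[9.12]{CE04}, if $\chi_{y,\eta}$ and $\chi_{y',\eta'}$ lie in the same block then the odd parts of $y$ and $y'$ are conjugate, hence equal. This gives an $A$-equivariant surjection $\cB\to Y_{2'}$, which must be a bijection. We thus have isomorphisms of $A$-sets
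\[
\Irr_{2'}(X)\cong\cB\times(Y_2\times J),\qquad\Irr_{2'}(N)\cong\cB\times\Irr(Q/[Q,Q]).
\]
The first coordinate records the block of a character of $X$, respectively the Brauer correspondent of the block of a character of $N$.

By Corollary~\ref{cor:weak} these two $A$-sets are isomorphic. Every subgroup of $A$ has a fixed point on $\cB$, namely the principal block. Counting fixed points and cancelling, we find that every subgroup of $A$ has as many fixed points on $Y_2\times J$ as on $\Irr(Q/[Q,Q])$. As $A$ acts through a finite quotient, Burnside's theorem on marks shows that these two $A$-sets are isomorphic. The product of such an isomorphism with the identity of $\cB$ is the required bijection.
\end{proof}

\begin{prop}\label{prop:AE}
If $S\in\cL$ then $X$ is good.
\end{prop}

\begin{proof}
Let $\chi\in\Irr_{2'}(X)$. By Lemma~\ref{lem:local} we may apply Lemma~\ref{lem:lift} with $N_0=Q$. We first extend $s_\chi$ from $D_\chi$ to $\Gamma_\chi$. Write $\Gamma_\chi=D_\chi\rtimes R$ with $R\in\Syl_2(\Gamma_\chi)$. The lifts $(\alpha,u)$ with $\alpha\in R$ and $\det u=1$ form a central extension of $R$ by a group of odd order $\chi(1)$. Its $2$-elements therefore form a subgroup $\widehat R$ mapping isomorphically onto $R$. As $s_\chi(D_\chi)\lhd E(\chi)$, the product $s_\chi(D_\chi)\widehat R$ is a complement to $\kk^\times$ in $E(\chi)$. A complement to a central subgroup is normal, so this one does not depend on $R$. We obtain a splitting $s_\chi:\Gamma_\chi\to E(\chi)$, and since no choice is involved
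\begin{equation}\label{eq:equiv}
a\cdot s_\chi(\alpha)=s_{a\chi}(a\alpha a^{-1})\qquad(a\in A,\ \alpha\in\Gamma_\chi).
\end{equation}
Let $\kappa\in\Irr(K)$ be congruent to $\chi$ on $K$. As $X$ is perfect, its elements have determinant $1$. Hence
\begin{equation}\label{eq:inner}
s_\chi(c_x)=(c_x,xe_\chi)\quad(x\in Q),\qquad s_\chi(c_x)=(c_x,\kappa(x)^{-1}xe_\chi)\quad(x\in K).
\end{equation}

Take $\Omega$ as in Lemma~\ref{lem:bijection} and let $\chi$ run over representatives of the $A$-orbits. By Lemma~\ref{lem:block} we have $\psi=\Omega(\chi)=\lambda\otimes\kappa$ for a linear character $\lambda$ of $Q$. We claim that $\Gamma_\psi$ has an $A_\psi$-invariant linear character $\tilde\lambda$ of $2$-power order with $\tilde\lambda(c_x)=\lambda(x)$ for all $x\in Q$. To see this, let $(\Omega^0,\Phi^0)$ be a weak matching as in Corollary~\ref{cor:weak}, and let $\chi_0$ be the character with $\Omega^0(\chi_0)=\psi$. As $\psi$ is linear, we may write
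\[
\Phi^0_{\chi_0}(s_{\chi_0}(\alpha))=(\alpha,\nu(\alpha)e_\psi)\qquad(\alpha\in\Gamma_{\chi_0}=\Gamma_\psi)
\]
for a linear character $\nu$ of $\Gamma_\psi$. By (M1) and \eqref{eq:equiv} it is $A_\psi$-invariant. By (M2) and \eqref{eq:inner} we have $\nu(c_x)=\lambda(x)$ for $x\in Q$. So the $2$-part of $\nu$ has the claimed properties.

Now define
\[
\Phi_\chi(zs_\chi(\alpha))=(\alpha,z\tilde\lambda(\alpha)e_\psi)\qquad(z\in\kk^\times,\ \alpha\in\Gamma_\chi=\Gamma_\psi).
\]
Condition (M1) for $A_\chi=A_\psi$ follows from \eqref{eq:equiv} and the invariance of $\tilde\lambda$. The character $\tilde\lambda$ is trivial on $D_\chi\geqslant c(K)$, so \eqref{eq:inner} gives (M2). An element $(\delta,u)$ of odd order equals $\zeta s_\chi(\delta)$, where $\delta\in D_\chi$ and $\zeta$ is a root of unity. Its image is $(\delta,\zeta e_\psi)$, and $\chi(u)\equiv\zeta=\psi(\zeta e_\psi)$. This gives (M3) by \ref{pa:remarks}(b).
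\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \ref{pa:remarks} it suffices to show that every finite group $G$ is good. We argue by induction on $|G:Z(G)|$. A nonabelian composition factor $S$ of $G$ has order at most $|G:Z(G)|$, so the assumption made in Section~\ref{sec:quasi} holds for it. Its universal covering group is therefore good, by Proposition~\ref{prop:generic} or Proposition~\ref{prop:AE}. Now $G$ is good by Proposition~\ref{prop:reduction}.
\end{proof}

\end{document}
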